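\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\renewcommand{\Im}{\operatorname{Im}}

\title[Symbolic dynamics and oscillatory motions: a short proof]{A short proof of symbolic dynamics and oscillatory motions in the 3 Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

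\begin{abstract}
Guardia, Mart\'in, Paradela and Seara proved that the planar 3 Body Problem with positive masses and $m_0\neq m_1$ has, after reduction, a hyperbolic set conjugate to the shift on infinitely many symbols. They also proved that bounded, oscillatory, parabolic--elliptic and hyperbolic--elliptic final motions can be combined freely in the past and in the future.

We give a short, self-contained proof of both results under the same hypothesis. The exponentially small splitting at infinity is read from one scalar function, the action of a broken parabolic orbit. Hyperbolicity in the center directions comes from an explicit scaling limit, and the orbits are assembled by the implicit function theorem. No parabolic normal form, Lambda lemma, KAM theorem or cone field is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three bodies $q_0,q_1,q_2\in\RR^2=\CC$ with masses $m_0,m_1,m_2>0$ attract each other according to
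\begin{equation}\label{eq:newton}
\ddot q_i=\sum_{j\neq i}m_j\frac{q_j-q_i}{|q_j-q_i|^3},\qquad i=0,1,2.
\end{equation}
Guardia, Mart\'in, Paradela and Seara \cite{GMPS} answered two classical questions about this system assuming only that $m_0\ne m_1$. Our purpose is to give a much shorter proof of their theorems. We use the Jacobi vectors
\[
Q_1=q_1-q_0,\qquad Q_2=q_2-\frac{m_0q_0+m_1q_1}{m_0+m_1},
\]
and call the pair $q_0,q_1$ the binary.

\medskip
\noindent\textbf{Final motions.} Chazy \cite{Chazy} divided the solutions defined for all positive times into seven classes. Four of them concern us.
\begin{itemize}
\item Bounded ($B$): the largest mutual distance stays bounded.
\item Oscillatory ($OS$): the largest mutual distance has infinite upper limit and finite lower limit.
\item Parabolic--elliptic ($PE_3$): $Q_1$ stays bounded, $|Q_2|\to\infty$ and $|\dot Q_2|\to0$.
\item Hyperbolic--elliptic ($HE_3$): $Q_1$ stays bounded, $|Q_2|\to\infty$ and $|\dot Q_2|$ has a positive limit.
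\end{itemize}
A superscript $\pm$ refers to $t\to\pm\infty$. The first question is whether oscillatory motions exist, and which pasts can be combined with which futures.

\medskip
\noindent\textbf{Symbolic dynamics.} The second question is whether \eqref{eq:newton} has a hyperbolic set modelled on the shift $(\sigma\omega)_k=\omega_{k+1}$ of the space $\NN^\ZZ$ with the product topology.

\subsection{Main results}

The following statements are the main theorems of \cite{GMPS}.

\begin{theorem}\label{thm:main1}
Let $m_0,m_1,m_2>0$ and $m_0\neq m_1$. Then $X^-\cap Y^+\neq\emptyset$ for all $X,Y\in\{OS,B,PE_3,HE_3\}$.
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $m_0,m_1,m_2>0$ and $m_0\ne m_1$, and fix the center of mass at the origin. There are a section $\Pi$ transverse to the flow, an open set $\mathcal U\subset\Pi$ on which the first return map $\PP$ is defined, and $M\in\NN$ with the following property. The map $\PP^M$ has an invariant set $\XX$ on which it is topologically conjugate to
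\[
\NN^\ZZ\times\TT\to\NN^\ZZ\times\TT,\qquad(\omega,\alpha)\mapsto(\sigma\omega,\alpha+\Psi(\omega)),
\]
where $\Psi:\NN^\ZZ\to\RR$ is continuous. The set $\XX$ lies in one level of energy and angular momentum, and its quotient by rotations is uniformly hyperbolic for the reduced return map.
\end{theorem}

All the solutions we construct have negative energy and are free of collisions.

\subsection{Literature}

Oscillatory motions were found by Sitnikov \cite{Sitnikov} in a restricted problem and by Alekseev \cite{Alekseev} for special positive masses. Moser \cite{Moser} derived them from a transverse intersection of the invariant manifolds of infinity constructed by McGehee \cite{McGehee}. His scheme was carried out for the restricted circular problem in \cite{LS,GMS}; see \cite{GK} for the dimension of the resulting sets. For the full planar problem, Robinson \cite{Robinson} obtained conditional results, and Moeckel \cite{Moeckel} treated a large set of masses using orbits near triple collision. The only proof of Theorems \ref{thm:main1} and \ref{thm:main2} that we know is the one in \cite{GMPS}, whose construction is developed further in \cite{GP}.

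We use no result of \cite{GMPS}, but we take three ideas from it. The first is to let a nearly circular binary be passed by a distant parabolic body. The second is to use two scattering maps with different elliptic fixed points. The third is to obtain hyperbolicity from their twist, in the spirit of \cite{Cresson}. The Melnikov coefficients of Appendix \ref{app} are also computed in \cite{GMPS}, following \cite{DKRS}.

The work closest to ours in method is that of Hu and Wu \cite{HW} on the restricted elliptic problem, where the third body is massless. They match parabolic half-orbits under mixed boundary conditions and follow a difference of action forms in complex time. They then glue long flights, and prove hyperbolicity, by inverting an operator on sequences. Our Steps 1 and 4 below share these features.

The general tools are older. Broken orbits appear in Lin's method \cite{Lin}. Deducing exponential smallness from estimates near complex singularities goes back to Lazutkin \cite{Lazutkin}, and scalar transport equations for a difference of actions are used in \cite{LMS,GMS}. For scattering maps and their generating functions see \cite{DLS,GPS}. Replacing a local map by a boundary value problem is Shilnikov's idea \cite{Shilnikov}. Our gluing is an anti-integrable limit \cite{BN,BT}, and the passage from an invertible operator to hyperbolicity is as in \cite{AMB}.

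\section{Outline of the proof}

The large parameter is $g$, the total angular momentum minus a constant. The third body stays at distance at least of order $g^2$ from the binary. A complex number $z$ records the eccentricity and the orientation of the binary.

\medskip
\noindent\textbf{Step 1: the action of broken orbits} (Theorem \ref{thm:action}). We join an incoming and an outgoing parabolic half-orbit, allowing a jump in the energy of the binary. The action $\LL$ of this broken orbit generates the scattering maps, and the jump is its derivative in the phase of the binary. When the breaking point moves in the imaginary direction, $\LL$ obeys a scalar equation close to the Cauchy--Riemann equation. This gives the exponentially small splitting. The step replaces the formal Fourier series, the changes of parameterization, the straightening of a differential operator, the $4\times4$ fundamental matrix and the separate estimate of averages in \cite{GMPS}.

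\medskip
\noindent\textbf{Step 2: the center directions} (Propositions \ref{prop:scattering} and \ref{prop:word}). The two scattering maps have different elliptic fixed points. At the scale of the distance between these points, iterates of one map converge to an explicit twist, and iterates of the other to a rotation. The composition has a fixed point with trace $3$. This replaces the KAM curve and the isolating block.

\medskip
\noindent\textbf{Step 3: long excursions} (Theorem \ref{thm:excursions}). Far from the binary we take the radial velocity as independent variable and solve a boundary value problem on a short interval. Its solutions are holomorphic in the data, so their $C^1$ convergence follows from pointwise convergence. This replaces the parabolic stable manifold theorem, normal form and Lambda lemma.

\medskip
\noindent\textbf{Step 4: gluing} (Section \ref{sec:gluing}). One application of the implicit function theorem in $\ell^\infty$ gives the coding, the hyperbolicity and all sixteen pairs of final motions. This replaces the strips and the cone fields.

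\medskip
Sections \ref{sec:coordinates}--\ref{sec:gluing} deduce the main theorems from Theorems \ref{thm:action} and \ref{thm:excursions}, which are proved in Sections \ref{sec:proofaction} and \ref{sec:proofexcursions}. Apart from classical facts about the Kepler problem, we use only textbook analysis.

Unless stated otherwise, the constants in $O(\cdot)$, $\lesssim$, $\asymp$ depend only on the masses, and $o(1)$ refers to $g\to\infty$. Variables used as subscripts denote partial derivatives, and $F^{[k]}$ is the $k$-th Fourier coefficient of $F$ in its angular variable.

\section{Two systems of coordinates}\label{sec:coordinates}

\subsection{Reduction and Poincar\'e variables}

Multiplying all masses by a constant only rescales time, so we assume $m_0+m_1+m_2=1$. Put $m=m_0+m_1$, $\mu_0=m_0/m$, $\mu_1=m_1/m$ and $Q_2=re^{i\alpha}$. The Lagrangian, divided by $mm_2$, is
\[
\frac{\mu_0\mu_1}{m_2}\Big(\frac{|\dot Q_1|^2}2+\frac m{|Q_1|}\Big)+\frac{|\dot Q_2|^2}2+\frac1r+U,\qquad
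U=\frac{\mu_0}{|Q_2+\mu_1Q_1|}+\frac{\mu_1}{|Q_2-\mu_0Q_1|}-\frac1r .
\]
The first term is a Kepler problem. Let $L$ and $\Gamma$ be its Delaunay actions, $\Gamma$ being the angular momentum. Let $\hat\la$ and $\varpi$ be its mean longitude and longitude of pericenter, both measured from the direction of $Q_2$. The Poincar\'e variables
\[
\hat\la,\qquad \La=L-2,\qquad\hat\eta=\sqrt{L-\Gamma}\,e^{i\varpi},\qquad\hat\xi=\sqrt{L-\Gamma}\,e^{-i\varpi}
\]
are analytic canonical coordinates near the direct circular motions \cite{Fejoz}. Let $\mathsf a$ and $n$ be the semimajor axis and the mean motion at $\La=0$. The energy of the binary, minus its value at $\La=0$, is a function $K(\La)=n\La+O(\La^2)$.

Put $y=\dot r$ and $G=r^2\dot\alpha$, and fix the total angular momentum $G+\Gamma=g+2$. The angle $\alpha$ is cyclic. The reduced system has Liouville form $y\,dr+\La\,d\hat\la+i\hat\xi\,d\hat\eta$ and Hamiltonian
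\begin{equation}\label{eq:H}
H=K(\La)+h-U,\qquad h=\frac{y^2}2+\frac{G^2}{2r^2}-\frac1r,\qquad G=g-\La+\hat\eta\hat\xi .
\end{equation}
We always work on $H=0$, which is a negative energy level of \eqref{eq:newton}. We treat $\hat\eta$ and $\hat\xi$ as independent complex variables. \emph{Conjugation} means conjugating all variables and exchanging these two, and \emph{real} means fixed by conjugation. Put
\[
\nu=\mu_0\mu_1\mathsf a^2>0,\qquad\beta=(\mu_0-\mu_1)\mathsf a .
\]
The hypothesis $m_0\ne m_1$ says that $\beta\neq0$.

\begin{lemma}\label{lem:potential}
There is $c_0>0$ such that $U=\rho^3V(\rho,\La,\hat\la,\hat\eta,\hat\xi)$, where $\rho=1/r$ and $V$ is holomorphic and bounded for $|\rho|,|\La|,|\hat\eta|,|\hat\xi|<c_0$ and $|\Im\hat\la|<12$. At $\La=0$, with $e_1=|\hat\eta|+|\hat\xi|$,
\begin{align*}
\nu^{-1}V^{[0]}&=\tfrac14+\big(1-\tfrac14\hat\eta\hat\xi\big)\big(\tfrac38\hat\eta\hat\xi+\tfrac{15}{16}(\hat\eta^2+\hat\xi^2)\big)-\tfrac{15}{32}\beta\rho(\hat\eta+\hat\xi)+O(|\rho|^2+|\rho|e_1^2),\\
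\nu^{-1}V^{[1]}&=\tfrac3{16}\beta\rho-\tfrac98\hat\eta-\tfrac14\hat\xi+O(|\rho|^2+e_1^2).
\end{align*}
\end{lemma}

\begin{proof}
Let $q=e^{-i\alpha}Q_1/\mathsf a$. By rotational symmetry, $qe^{-i\hat\la}$ is an analytic function of $(\La,\hat\eta e^{-i\hat\la},\hat\xi e^{i\hat\la})$ near the origin. This and the Legendre expansion give the first claim, with
\[
\nu^{-1}V=\tfrac14q\bar q+\tfrac38(q^2+\bar q^2)+\tfrac1{16}\beta\rho\big(3q^2\bar q+3q\bar q^2+5q^3+5\bar q^3\big)+O(|\rho|^2).
\]
At $\La=0$ the eccentricity $e$ satisfies $e\,e^{i\varpi}=\hat\eta(1-\hat\eta\hat\xi/4)^{1/2}$. It remains to insert the classical formulas
\[
(q\bar q)^{[0]}=1+\tfrac32e^2,\qquad(q^2)^{[0]}=\tfrac52e^2e^{2i\varpi},\qquad q=e^{i\hat\la}+\tfrac12\hat\xi e^{2i\hat\la}-\tfrac32\hat\eta+O(e_1^2).
\]
Up to $O(e_1^2)$, the last one gives $(q^2\bar q)^{[0]}=-\frac52\hat\eta$, $(q^3)^{[0]}=0$, $(q\bar q)^{[1]}=-\hat\xi$, $(q^2)^{[1]}=-3\hat\eta$ and $(\bar q^2)^{[1]}=0$.
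\end{proof}

\subsection{The frame of the parabola}

During a passage of the third body it is better to measure angles from the axis of its parabola. Define
\[
x=ry,\quad e^p=1+rh=\frac{x^2+G^2}{2r},\quad f=2\arctan\frac xG,\quad\la=\hat\la+f,\quad\eta=\hat\eta e^{if},\quad\xi=\hat\xi e^{-if}.
\]
Differentiating $\log r=\log\frac{x^2+G^2}2-p$ gives $y\,dr+G\,df=2\,dx-x\,dp$. Hence, up to a closed form, the Liouville form is
\begin{equation}\label{eq:liouville}
p\,dx+\La\,d\la+i\xi\,d\eta .
\end{equation}
The Hamiltonian is \eqref{eq:H}, with
\begin{equation}\label{eq:rh}
G=g-\La+\eta\xi,\qquad r=\frac{x^2+G^2}2e^{-p},\qquad h=\frac{e^p-1}r,\qquad e^{if}=\frac{G+ix}{G-ix}.
\end{equation}
We write $r_0=(x^2+g^2)/2$ and $f_0=2\arctan(x/g)$ for the distance and the true anomaly on the Kepler parabola $p=0$, $G=g$. Note that $e^{if}\to-1$ as $x\to\pm\infty$ with $G$ bounded.

The section of Theorem \ref{thm:main2} is the set of pericenters, $\Pi=\{\dot r=0,\ \ddot r>0\}$. We use the same letter for its reduction in $H=0$, on which $(\la,\La,\eta)$ are coordinates.

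\section{Parabolic orbits and the scattering maps}

\subsection{Broken orbits and their action}

By an orbit of the complexified system we mean a curve, with real parameter, whose tangent is a complex multiple of the Hamiltonian vector field. A \emph{broken orbit} consists of two orbits in $H=0$. The incoming half runs from infinity to $x=0$, and the outgoing half runs from $x=0$ to infinity. At $x=0$ they have the same values of $\la,\eta,\xi$. At their infinite ends $h\to0$, and $(\eta,\xi)$ has limits $(\eta_-,\xi_-)$ and $(\eta_+,\xi_+)$ respectively. The \emph{data} of the broken orbit are
\[
\theta=\la|_{x=0},\qquad a=\eta_-,\qquad b=\xi_+ .
\]
We write $[\La]$ for the incoming value of $\La$ at the break minus the outgoing one.

\begin{theorem}\label{thm:action}
There is $c>0$ such that, for $g$ large, there are a family of broken orbits and a function $\LL(\theta,a,b)$, both holomorphic in the data $|\Im\theta|<1$, $|a|,|b|<c$ and $2\pi$-periodic in $\theta$, with the following properties.
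\begin{enumerate}
\item Along each orbit, $(\eta,\xi)=(a,b)+O(g^{-3})$, $r=r_0(1+O(g^{-1}))$ and $h,\La=O(|r|^{-3})$. If $|a|,|b|<c/2$, its conjugate is the member of the family with data $(\bar\theta,\bar\xi_-,\bar\eta_+)$. On the real members, $\dot x>0$.
\item One has $[\La]=\LL_\theta$, $\eta_+=a+i\LL_b$ and $\xi_-=b+i\LL_a$. If $\LL_\theta=0$, the two halves form one orbit.
\item With $\eps=3\pi\nu/(4g^3)$,
\begin{gather*}
\LL^{[0]}=\eps\Big(\frac23+ab-\frac{a^2b^2}4-\frac{5\beta}{4g^2}(a+b)+\mathcal R\Big),\\
\mathcal R=O\big(g^{-3}+g^{-2}(|a|^2+|b|^2)+g^{-1}|ab|\big).
\end{gather*}
\item There is a number $\delta=\delta(g)\neq0$, with $\delta=O(e^{-ng^3/4})$, such that uniformly for $|a|,|b|<2|\beta|g^{-2}$ and $|\Im\theta|\le1/4$,
\[
\LL=\LL^{[0]}+\delta\big(a_1e^{i\theta}+b_1e^{-i\theta}+o(1)\big),\qquad a_1=g^2a-\frac\beta{12},\quad b_1=g^2b-\frac\beta{12}.
\]
\end{enumerate}
\end{theorem}

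The proof is in Section \ref{sec:proofaction}.

\subsection{The two scattering maps}

By Theorem \ref{thm:action}, the average of $\LL$ is critical near $g^2a=g^2b=5\beta/4$, while its first harmonic vanishes near $g^2a=g^2b=\beta/12$. The hypothesis $\beta\ne0$ serves only to keep these two points apart. Let
\[
\DD=\{z\in\CC:\ |g^2z-5\beta/4|<|\beta|/20\}.
\]

\begin{proposition}\label{prop:scattering}
For $g$ large there are real analytic, area preserving maps $S_1,S_2:\DD\to\CC$ such that, for $j=1,2$:
\begin{enumerate}
\item For each $z\in\DD$ the family of Theorem \ref{thm:action} contains a real unbroken orbit with $\eta_-=z$ and $\eta_+=S_j(z)$, depending analytically on $z$. At its pericenter, the curve traced in $\Pi$ by the real incoming halves with $\eta_-=z$ is transverse to the hypersurface traced by the real outgoing halves.
\item $S_j(z)=z+\eps\big(iz(1-\frac12|z|^2)+o(1)\big)$, where $o(1)$ is in the norm of $C^4(\DD)$.
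\item $S_j$ has a fixed point $z^j=5\beta/(4g^2)+O(g^{-5/2})$, and $z^1\neq z^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the bidisc $|g^2a-5\beta/4|,|g^2b-5\beta/4|<|\beta|/10$. On it, $a_1$ and $b_1$ are within $|\beta|/10$ of $7\beta/6$. So the two critical points of $a_1e^{i\theta}+b_1e^{-i\theta}$ are simple and lie within $1/10$ of $0$ and $\pi$. By Rouch\'e's theorem, $\LL_\theta$ has exactly one zero $\theta_j(a,b)$ with $|\theta_j-(j-1)\pi|<1/5$, and it is simple. The critical values are
\begin{equation}\label{eq:critical}
\LL_j(a,b)=\LL^{[0]}(a,b)-2(-1)^j\delta\big(\sqrt{a_1b_1}+o(1)\big),
\end{equation}
with the root close to $7\beta/6$. We shrink $\mathcal B$ by a factor $3/4$, so that \eqref{eq:critical} can be differentiated by Cauchy estimates.

All derivatives of $\mathcal R$ are $O(g^{-1})$ near the origin. Cauchy estimates on the discs of radius $g^{-1/2}$ in the axes $a=0$ and $b=0$ give $\nabla\mathcal R(0)=O(g^{-5/2})$. Thus, on $\mathcal B$,
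\begin{equation}\label{eq:gradient}
\frac{\pa_b\LL_j}\eps=a-\frac{a^2b}2-\frac{5\beta}{4g^2}+O(g^{-5/2}),\qquad
\frac{\pa_a\LL_j}\eps=b-\frac{ab^2}2-\frac{5\beta}{4g^2}+O(g^{-5/2}),
\end{equation}
and each derivative of the errors is $O(g^{-1})$.

By Theorem \ref{thm:action}(2), the orbit with data $(\theta_j,a,b)$ is unbroken and joins
\[
(\eta_-,\xi_-)=(a,\,b+i\pa_a\LL_j)\qquad\text{to}\qquad(\eta_+,\xi_+)=(a+i\pa_b\LL_j,\,b).
\]
By \eqref{eq:gradient}, $(\eta_-,\xi_-)$ are coordinates on the graph of $\theta_j$. The map $(\eta_-,\xi_-)\mapsto(\eta_+,\xi_+)$ has a generating function, so it preserves $d\eta\wedge d\xi$. If $(\eta_-,\xi_-)=(z,\bar z)$ with $z\in\DD$, the conjugate orbit belongs to the same graph and has the same coordinates. Hence the orbit is real. This defines $S_j$, and (2) follows from \eqref{eq:gradient}.

Fixed points of the complex map correspond to critical points of $\LL_j$. By \eqref{eq:gradient} and the contraction principle there is exactly one in $\mathcal B$, and by uniqueness its orbit is real. The two critical points differ, because \eqref{eq:critical} gives
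\[
\pa_a(\LL_1-\LL_2)=2\delta g^2\big(\sqrt{b_1/a_1}+o(1)\big)\neq0 .
\]
On the other hand, a fixed point $z^j$ has $(a,b)=(z^j,\bar z^j)$. This proves (3).

It remains to prove transversality. By Theorem \ref{thm:action}(1), $(\theta,\eta_-,\xi_-)$ are also coordinates on the family, and the members with $\theta\in\RR$ and $(\eta_-,\xi_-)=(z,\bar z)$ are real. Their halves meet $\Pi$ at points $(\theta,\La^{\rm in},\eta)$ and $(\theta,\La^{\rm out},\eta)$, where $(\theta,z)\mapsto(\theta,\eta)$ is $C^1$-close to the identity. So transversality means that $\pa_\theta[\La]\ne0$ at fixed $(\eta_-,\xi_-)$. This holds because $[\La]=\LL_\theta$ vanishes simply on the graph of $\theta_j$, and $(\eta_-,\xi_-)$ are coordinates on that graph.
\end{proof}

\subsection{A hyperbolic composition}

\begin{proposition}\label{prop:word}
For $g$ large there are $k,l\geq1$ such that $S_2^l\circ S_1^k$ has a hyperbolic fixed point, all of whose intermediate images lie in $\DD$.
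\end{proposition}

\begin{proof}
The form in Proposition \ref{prop:scattering}(2) is preserved by polynomial changes of variable of bounded degree that tend to the identity as $g\to\infty$. We make several such changes. First translate $z^1$ to the origin. The linear part of $S_1$ is $1+\eps(i+o(1))$ and has determinant one. So a real linear change turns it into a rotation $e^{i\alpha_1}$, with $\alpha_1/\eps\to1$.

Call the new variable $\zeta$. Apart from $\zeta^2\bar\zeta$, each monomial $\zeta^p\bar\zeta^q$ of degree two or three has coefficient $o(\eps)$ in $S_1$. The usual change that removes it has this coefficient divided by $e^{i(p-q)\alpha_1}-e^{i\alpha_1}\sim i(p-q-1)\eps$, so it tends to the identity. We arrive at
\[
S_1(\zeta)=e^{i\alpha_1}\big(\zeta+\eps(-\tfrac i2+o(1))|\zeta|^2\zeta\big)+O(\eps|\zeta|^4),
\]
where the remainder has derivative $O(\eps|\zeta|^3)$.

Let $\zeta_2$ be the fixed point of $S_2$, so that $0<|\zeta_2|\lesssim g^{-5/2}$. Put $\zeta=\zeta_2Z$ and $\eps'=\eps|\zeta_2|^2$. The disc $|Z|\le3$ corresponds to a subset of $\DD$. On it, with errors in the $C^1$ norm,
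\[
S_1(Z)=e^{i\alpha_1}\big(Z+\eps'(-\tfrac i2|Z|^2Z+o(1))\big),\qquad S_2(Z)=Z+\eps\big(i(Z-1)+o(1)\big).
\]
These are Euler schemes for two fixed vector fields, up to the rotation $e^{i\alpha_1}$, which commutes with the first field. Choose $k$ and $l$ so that
\[
k\eps'\to3,\qquad e^{ik\alpha_1}\to e^{3i/2},\qquad l\eps\to\pi/2 .
\]
This is possible because $\alpha_1\to0$, and a change of $k$ by $O(1/\eps)$ changes $k\eps'$ by $o(1)$. Near $Z=1$ the intermediate iterates then stay in $|Z|\le2$, and in the $C^1$ norm
\[
S_1^k(Z)\to e^{-\frac{3i}2(|Z|^2-1)}Z,\qquad S_2^l(Z)\to1+i(Z-1).
\]
The limit of the composition fixes $Z=1$, where its derivative is
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&0\\-3&1\end{pmatrix}=\begin{pmatrix}3&-1\\1&0\end{pmatrix}.
\]
This fixed point is hyperbolic, so it persists for $g$ large.
\end{proof}

\section{Excursions close to infinity}

Fix $g$ large. For small $y_0>0$, let $\Sigma^\pm$ be the part of $\{H=0,\ y=\pm y_0\}$ where $1/r$ and $h$ are small. There $\dot y<0$, and $(\hat\la,h,\hat\eta)$ are coordinates. The third body leaves through $\Sigma^+$ and comes back through $\Sigma^-$.

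We label what happens beyond these sections by a symbol in
\[
\mathcal A=[0,E_0]\cup\{N\in\NN:N\geq N_0\},\qquad 0<E_0<1\le N_0 .
\]
An integer $N$ counts the revolutions of the binary during an excursion. A number $E\in[0,E_0]$ is the energy with which the third body escapes or arrives.

\begin{theorem}\label{thm:excursions}
For $y_0$ small there are $E_0$, $N_0$ and, for each $\omega\in\mathcal A$, real analytic maps
\[
v=(\phi^+,\phi^-,z)\mapsto\Phi^\pm_\omega(v)\in\Sigma^\pm,\qquad\phi^\pm\in(-4,4),\quad z\in\CC,\ |z|<c_0/4,
\]
such that $\hat\la=\phi^\pm$ at $\Phi_\omega^\pm(v)$ and the following hold.
\begin{enumerate}
\item If $\omega=N$, an orbit segment with $\dot y<0$ joins $\Phi_N^+(v)$ to $\Phi_N^-(v)$. Along it $\hat\la$ increases by $2\pi N+\phi^--\phi^+$. At its apocenter, $\hat\eta=-z$ and $r\asymp N^{2/3}$.
\item If $\omega=E$, then $\Phi_E^\pm$ depends only on $(\phi^\pm,z)$. Along its orbit, $r\to\infty$, $h\to E$ and $\hat\eta\to-z$ as $t\to\pm\infty$. The real halves of Theorem \ref{thm:action} with $\eta_\pm=z$ cross $\Sigma^\pm$ at points of the form $\Phi_0^\pm(v)$.
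\item As $\omega\to0$ or $\omega\to\infty$, $\Phi^\pm_\omega\to\Phi_0^\pm$ in the $C^1$ norm on compact sets.
\end{enumerate}
On all these pieces of orbit, $r$ is large and $|\La|,|\hat\eta|<c_0$.
\end{theorem}

The proof is in Section \ref{sec:proofexcursions}.

\section{Construction of the hyperbolic set}\label{sec:gluing}

\subsection{The matching equations}

Write the map of Proposition \ref{prop:word} as $S_{j_M}\circ\dots\circ S_{j_1}$, and let $z_0$ be its hyperbolic fixed point. Extend $j_k$ and $z_k=S_{j_k}(z_{k-1})$ to $M$-periodic sequences. Let $\gamma_k$ be the orbit from $z_{k-1}$ to $z_k$ given by Proposition \ref{prop:scattering}(1).

By Theorem \ref{thm:excursions}(2), there is an $M$-periodic sequence $v^0_k=(\phi_k^+,\phi_k^-,z_k)$, with $|\phi_k^\pm|\le\pi$, such that $\gamma_k$ crosses $\Sigma^-$ at $\Phi_0^-(v^0_{k-1})$ and $\Sigma^+$ at $\Phi_0^+(v_k^0)$. Let $\mathcal G_k$ be the local Poincar\'e map from $\Sigma^-$ to $\Sigma^+$ along $\gamma_k$. For $\omega\in\mathcal A^\ZZ$ and $v$ near $v^0$ in $\ell^\infty(\ZZ,\RR^4)$, define in local coordinates
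\[
F_\omega(v)_k=\mathcal G_k\big(\Phi^-_{\omega_{k-1}}(v_{k-1})\big)-\Phi^+_{\omega_k}(v_k).
\]
For the zero sequence of symbols, $F_0(v^0)=0$.

\begin{lemma}\label{lem:gluing}
Fix a small closed ball around $v^0$ in $\ell^\infty$. If $N_0$ is large and $E_0$ is small, every $F_\omega$ has exactly one zero $v(\omega)$ in this ball. The operator $DF_\omega(v(\omega))$ and its inverse are bounded uniformly in $\omega$.
\end{lemma}

\begin{proof}
The $k$-th component of $F_0$ depends only on $z_{k-1}$ and on the four real variables $(\phi^-_{k-1},\phi_k^+,z_k)$. Transported to $\Sigma^+$, the curve and the hypersurface of Proposition \ref{prop:scattering}(1) factor smoothly through $\mathcal G_k\circ\Phi_0^-$ and $\Phi_0^+$. By their transversality, the derivative in those four variables is onto, hence invertible. So the $k$-th equation determines them as functions of $z_{k-1}$, and it gives $z_k=S_{j_k}(z_{k-1})$.

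Consequently the linear equation $DF_0(v^0)\tilde v=e$ is equivalent to
\[
\tilde z_k=DS_{j_k}(z_{k-1})\tilde z_{k-1}+C_ke_k,
\]
together with linear formulas for $\tilde\phi^-_{k-1}$ and $\tilde\phi^+_k$ in terms of $\tilde z_{k-1}$ and $e_k$. All coefficients, including the matrices $C_k$, are periodic in $k$. The recurrence has hyperbolic monodromy, so it has exactly one bounded solution for each bounded $e$. Thus $DF_0(v^0)$ is invertible on $\ell^\infty$.

By Theorem \ref{thm:excursions}(3), $F_\omega$ is $C^1$-close to $F_0$ on the ball, uniformly in $\omega$. Hence $v\mapsto v-DF_0(v^0)^{-1}F_\omega(v)$ maps the ball to itself, with derivative of norm at most $1/2$. Both claims follow.
\end{proof}

\subsection{Final motions: proof of Theorem \ref{thm:main1}}

Take $\omega$ with $\omega_0=N_0$, and consider the solution through $\Phi^+_{\omega_0}(v_0(\omega))$. It alternates excursions and passages along the $\gamma_k$ for as long as the symbols are integers. At the first symbol in $[0,E_0]$ it escapes. Throughout, the binary is nearly circular and the third body is far from it. The pericenter distances are bounded, and the duration of a passage is bounded below.

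By Theorem \ref{thm:excursions} and the identity $|\dot Q_2|^2=2h+2/r$, the solution is of class
\begin{itemize}
\item $B^+$ if $(\omega_k)_{k\ge1}$ is a bounded sequence of integers $\geq N_0$;
\item $OS^+$ if $(\omega_k)_{k\geq1}$ is an unbounded sequence of integers $\geq N_0$;
\item $PE_3^+$ if $\omega_1=0$, and $HE_3^+$ if $\omega_1=E_0$.
\end{itemize}
The symbols with $k\le-1$ determine the past in the same way, and they can be chosen independently. \qed

\subsection{Symbolic dynamics: proof of Theorem \ref{thm:main2}}

Now let all symbols be integers $\geq N_0$. Since $\dot x>0$ during a passage and $\dot y<0$ during an excursion, the zeros of $\dot r$ are simple, and each passage contains exactly one pericenter. So $\PP$ is defined and analytic on an open set containing all these pericenters.

\emph{Conjugacy.} Let $\iota(\omega)$ be the pericenter of the passage along $\gamma_0$, in the reduced section. By uniqueness, $\PP^M\circ\iota=\iota\circ\sigma^M$. The ball of Lemma \ref{lem:gluing} is compact in the product topology, and each equation involves only two symbols. Hence, if $\omega^i\to\omega$, every limit point of $v(\omega^i)$ is a zero of $F_\omega$ and equals $v(\omega)$. Thus $\iota$ is continuous.

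Conversely, between the $k$-th pericenter and the next, $\hat\la$ increases by $2\pi\omega_k$, plus a constant depending only on $k$, plus a small error. This increase is a continuous function of the point $\iota(\omega)$. So $\iota$ is a homeomorphism onto its image. Grouping the symbols in blocks of length $M$ identifies $\sigma^M$ with the shift of $\NN^\ZZ$.

To undo the reduction we add the cyclic angle $\alpha\in\TT$. During $M$ returns it increases by $\Psi=\int Gr^{-2}dt$, which is a continuous function of the sequence. This gives $\XX$ and the conjugacy.

\emph{Hyperbolicity.} We may work on $\Sigma^+$, because the $M$ transitions from $\Pi$ to $\Sigma^+$ are fixed local diffeomorphisms. Each $\Phi_N^+$ is a local diffeomorphism, since $v$ is recovered smoothly from the orbit of $\Phi_N^+(v)$. So every orbit of tangent vectors can be written as $V_k=D\Phi^+_{\omega_k}\tilde v_k$, where $\tilde v$ is a possibly unbounded solution of $DF_\omega\tilde v=0$, and conversely. By Theorem \ref{thm:excursions}(3), $|V_k|\le C|\tilde v_k|$.

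Let $E^s$ and $E^u$ be the spaces of vectors $V_0$ for which $\tilde v_k$ is bounded for $k\geq0$ and for $k<0$ respectively. They are invariant, and $E^s\cap E^u=\{0\}$ because $DF_\omega$ is injective on $\ell^\infty$.

Given a tangent vector $V$, solve $DF_\omega\tilde v=e$ with $e_0=V$ and $e_k=0$ for $k\ne0$. The operator is bidiagonal, so conjugating it by the weights $\exp(c_2|k|)$ changes it by $O(c_2)$. For a small $c_2>0$ it remains invertible. Therefore $|\tilde v_k|\le C\exp(-c_2|k|)|V|$, uniformly in $\omega$. The equation with $k=0$ reads
\[
V=D\mathcal G_0\,D\Phi^-_{\omega_{-1}}\tilde v_{-1}-D\Phi^+_{\omega_0}\tilde v_0 .
\]
By the other equations, the first term lies in $E^u$ and the second in $E^s$. Their backward and forward iterates, respectively, are bounded by $C\exp(-c_2|k|)|V|$. This is uniform hyperbolicity. \qed

\section{Proof of Theorem \ref{thm:action}: the action of broken orbits}\label{sec:proofaction}

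Here and in the next section we use an elementary case of the Earle--Hamilton theorem \cite{EH}, which spares us all Lipschitz estimates.

\begin{lemma}\label{lem:fixed}
A holomorphic map from the open unit ball of a complex Banach space into the closed ball of radius $1/4$ has exactly one fixed point. If the map depends holomorphically on parameters, so does the fixed point.
\end{lemma}

\begin{proof}
By the Cauchy estimate, the derivative has norm at most $1/3$ on the smaller ball.
\end{proof}

\subsection{The complex parabola}

Let $u=x^3/6+g^2x/2$ be the time along the Kepler parabola, and let $w=p/r_0$. Then $p\,dx=w\,du$. The inverse function $x=2g\sinh\big(\frac13\operatorname{arcsinh}(3u/g^3)\big)$ is holomorphic in the plane slit along the imaginary axis from $\pm u_*$ to $\pm i\infty$, where $u_*=ig^3/3$. So are $r_0$ and $f_0$, with
\begin{equation}\label{eq:parabola}
(r_0^2)'=2x,\qquad f_0'=g/r_0^2,\qquad x(\pm u_*)=\pm ig .
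\end{equation}

Let $d_*$ be a large constant, chosen below, and let $I$ be the segment from $-u_*+id_*$ to $u_*-id_*$. We shall break orbits at an arbitrary point $u_0\in I$. We write the estimates for the upper half, $u_0=u_*-id_0$ with $d_*\le d_0\le g^3/3$. In the lower half they are the same with the roles of $\eta$ and $\xi$ exchanged. For $s\in\RR$ put
\[
D=d_0+|s|,\qquad R=\max\{(gD)^{1/2},D^{2/3}\},\qquad R_0=R|_{s=0}=(gd_0)^{1/2}\le g^2 .
\]
Let $B_s$ be the disc with center $u_0+s/n$ and radius $\frac12(d_0+|s|/n)$. On $B_s$,
\begin{equation}\label{eq:sizes}
|r_0|\asymp R,\qquad|f_0'|\lesssim1/D,\qquad|e^{if_0}|\asymp\min\{1,R/g^2\},\qquad|g\pm ix|\gtrsim R_0/g .
\end{equation}
Indeed, $B_s$ avoids the slits, and on it $|u-u_*|\asymp D$ and $|u+u_*|\asymp g^3+|s|$. The quotient $r_0/g^2$ is a fixed function of $u/g^3$. It vanishes only at $\pm i/3$, like a square root, and it grows with exponent $2/3$. This gives the first two estimates. In the same way $|g-ix|\asymp g+R^{1/2}$, and the other two follow from $(g+ix)(g-ix)=2r_0$.

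We shall also use the elementary bounds
\begin{equation}\label{eq:integrals}
\int_{|s|}^\infty\frac{ds}{R^3D}\lesssim\frac1{R^3},\qquad\int_\RR\frac{ds}{R^3}\lesssim\frac1{gR_0},\qquad\int_\RR\frac{ds}{R^2}\lesssim\frac1g\log\frac{g^3}{d_0}.
\end{equation}
Define
\[
U_0=r_0^{-3}V(r_0^{-1},0,\la-f_0,\eta e^{-if_0},\xi e^{if_0}),\qquad\Delta=R_0^{-2}+g|\eta\xi|/R_0 .
\]

\begin{lemma}\label{lem:H}
Let $A\geq1$. Suppose that $u\in B_s$, $|\Im(\la-f_0)|<2$, $|w|,|\La|\le2AR^{-3}$ and $|\eta e^{-if_0}|,|\xi e^{if_0}|<c_0/2$. If $\Delta$ is small enough in terms of $A$, then $H$ is holomorphic at this point and
\[
H=w+n\La-U_0+O_A(\Delta R^{-3}),\qquad U_0=O(R^{-3}).
\]
\end{lemma}

\begin{proof}
Since $R_0^2\geq g$, the quantities $p=r_0w$, $\La$ and $g(G-g)/R_0$ are $O_A(\Delta)$. By \eqref{eq:sizes}, $(G\pm ix)/(g\pm ix)=1+O_A(\Delta)$. By \eqref{eq:rh}, the quotients $r/r_0$, $e^{if}/e^{if_0}$ and $h/w$ are then $1+O_A(\Delta)$. Insert this in \eqref{eq:H} and use Lemma \ref{lem:potential}.
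\end{proof}

\subsection{Existence of broken orbits}

We parameterize the two halves by $s\le0$ and $s\geq0$ in such a way that
\begin{equation}\label{eq:param}
\la=\theta+s+f_0(u),\qquad u=u_0+\frac1n\int_0^s(1+v),
\end{equation}
where $v$ is an unknown function. This keeps the imaginary part of the phase $\la-f_0$ constant. Put $\varrho=c_1d_0^{2/3}g^{-2}$, where $c_1$ is a small constant, and note that $\varrho\le c_1R_0/g^2\le c_1$. The inequalities
\begin{equation}\label{eq:ball}
|v|<\tfrac14,\qquad|w|,|\La|<AR^{-3},\qquad|\eta-a|<\varrho,\qquad|\xi-b|<c_1
\end{equation}
describe the unit ball of a weighted supremum norm, on functions that are continuous on each closed half-line. The constants are chosen in the order $c_1$, $A$, $d_*$, and then $g$ is taken large.

\begin{proposition}\label{prop:broken}
For $u_0\in I$, $|\Im\theta|<1$ and $|a|,|b|<\varrho$, the ball \eqref{eq:ball} contains exactly one pair of half-orbits in $H=0$ of the form \eqref{eq:param} such that $\eta,\xi$ are continuous at $s=0$, $\eta(-\infty)=a$ and $\xi(+\infty)=b$. It depends holomorphically on $(u_0,\theta,a,b)$, and along it
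\begin{gather}
H_w=1+O(\Delta),\qquad H_\La=n+O(\Delta),\qquad\Delta=O(g^{-1}),\label{eq:HwHL}\\
\int|d\eta|\lesssim\delta_1:=g^{-3}\log\frac{g^3}{d_0},\qquad\int|d\xi|\lesssim\delta_2:=\frac1{d_0}.\label{eq:variation}
\end{gather}
\end{proposition}

\begin{proof}
In the ball, $u(s)$ lies in the disc concentric with $B_s$ of half the radius. Moreover $\Delta=O(g^{-1})$, and $|\eta e^{-if_0}|,|\xi e^{if_0}|\lesssim c_1$ by \eqref{eq:sizes}. We apply Cauchy estimates to Lemma \ref{lem:H}, one variable at a time, with the radii
\[
AR^{-3}\ \text{ for }w\text{ and }\La,\qquad c_1D\ \text{ for }u,\qquad c_1R_0/g^2\ \text{ for }\eta,\qquad c_1g^2/R\ \text{ for }\xi .
\]
On the last disc $\Delta=O(d_0^{-1/3})$, and on the others $\Delta=O(g^{-1})$. So the lemma applies if $c_1$ is small and $d_*$ is large. We obtain \eqref{eq:HwHL} and, for $P=H-w-n\La$,
\begin{equation}\label{eq:cauchy}
P=O(R^{-3}),\quad H_u=O(R^{-3}D^{-1}),\quad H_\eta=O(g^2R_0^{-1}R^{-3}),\quad H_\xi=O(g^{-2}R^{-2}).
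\end{equation}
The constants in \eqref{eq:cauchy} do not depend on $A$ once $d_*$ and $g$ are large. The same bounds hold for $U_0$ and its derivatives.

Along an orbit, $ds/dt=\Omega:=H_\La-f_0'H_w=n+O(1/d_*)$. Consider the map
\begin{gather*}
\tilde v=\frac{nH_w}\Omega-1,\qquad\tilde w=\int_s^{\pm\infty}\frac{H_u}\Omega\quad(\pm s\geq0),\qquad\tilde\La=-\frac{\tilde w+P}n,\\
\tilde\eta=a-i\int_{-\infty}^s\frac{H_\xi}\Omega,\qquad\tilde\xi=b-i\int_s^{\infty}\frac{H_\eta}\Omega .
\end{gather*}
Its fixed points are exactly the required pairs of half-orbits. Indeed, they satisfy $H=0$ and Hamilton's equations for $u,w,\la,\eta,\xi$. The equation for $\La$ follows by differentiating $H=0$, since $H_\La\neq0$.

By \eqref{eq:integrals} and \eqref{eq:cauchy},
\[
\tilde v=O(1/d_*),\qquad\tilde w,\tilde\La=O(R^{-3}),\qquad\int|d\tilde\eta|\lesssim\delta_1,\qquad\int|d\tilde\xi|\lesssim\frac g{R_0^2}=\delta_2 .
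\]
Also $\delta_1=o(\varrho)$. So the map sends the unit ball into the ball of radius $1/4$ if $A$, then $d_*$, then $g$ are large. Lemma \ref{lem:fixed} gives existence, uniqueness and holomorphy in $(\theta,a,b)$.

The argument is unchanged if the starting point $u_0$ in \eqref{eq:param} moves in a complex disc of radius one while the weights are kept fixed. The weights of points of $I$ at distance at most one differ by a factor less than two, so by uniqueness these local families agree. Near $u_0=0$ we have $\delta_1,\delta_2=O(g^{-3})$, so the constructions for the upper and lower halves of $I$ agree too.
\end{proof}

The family in Theorem \ref{thm:action} is the one with $u_0=0$, and $c=3^{-2/3}c_1$. Statement (1) follows from \eqref{eq:ball}, \eqref{eq:HwHL}, \eqref{eq:variation}, the proof of Lemma \ref{lem:H}, and uniqueness. We take $d_*$ so large that $\varrho>2|\beta|g^{-2}$ for all $u_0\in I$.

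\subsection{The action}

Summing over both halves, define
\[
\LL(u_0,\theta,a,b)=\int w\,du+\La\,d\la+i(\xi-b)\,d\eta .
\]
In a family of orbits in $H=0$, the variation of the integral of the Liouville form \eqref{eq:liouville} consists of boundary terms. The variations of $u$ and $\la$ are $O(D)$ and $O(1)$, by Cauchy estimates and \eqref{eq:param}, while $w,\La=O(D^{-2})$. So only $i\xi\,d\eta$ contributes at infinity. At the break, $\eta$ and $\xi$ are continuous and $\la=\theta+f_0(u_0)$. Including the variation of $-ib(\eta_+-a)$, we get
\begin{equation}\label{eq:dL}
d\LL=[w]\,du_0+[\La]\,\big(d\theta+f_0'(u_0)\,du_0\big)+i(b-\xi_-)\,da-i(\eta_+-a)\,db .
\end{equation}
Since $H$ vanishes on both sides of the break,
\begin{equation}\label{eq:jump}
\langle H_w\rangle[w]+\langle H_\La\rangle[\La]=0,
\end{equation}
where $\langle\cdot\rangle$ is the mean over the segment joining the two end points. The estimates \eqref{eq:HwHL} hold on this segment. Formulas \eqref{eq:dL} and \eqref{eq:jump} prove statement (2).

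Put $\varphi(u)=nu-f_0(u)$, so that $\varphi'=n+O(1/d_*)$ on every $B_s$. Let $u^0(s)$ solve $du^0/ds=1/\varphi'(u^0)$ with $u^0(0)=u_0$. Like $u(s)$, it stays in the disc concentric with $B_s$ of half the radius. The \emph{Melnikov potential} is
\begin{equation}\label{eq:melnikov}
\MM(u_0,\theta,a,b)=\int_\RR\frac{V(r_0^{-1},0,\theta+s,ae^{-if_0},be^{if_0})}{r_0^3\,\varphi'}\bigg|_{u=u^0(s)}ds=O\Big(\frac1{gR_0}\Big).
\end{equation}

\begin{lemma}\label{lem:approx}
Let $\Delta_*$ be the supremum of $\Delta$ along the broken orbit. Then
\[
\LL=\MM+O\Big(\frac{\Delta_*}{gR_0}+\delta_1\delta_2\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:variation}, $\int(\xi-b)\,d\eta=O(\delta_1\delta_2)$. By \eqref{eq:HwHL}, Lemma \ref{lem:H} and $H=0$,
\[
w\,du+\La\,d\la=\frac{wH_w+\La H_\La}\Omega\,ds=\Big(\frac{U_0}{\varphi'(u)}+O(\Delta_*R^{-3})\Big)ds .
\]
By \eqref{eq:cauchy} for $U_0$, replacing $(\eta,\xi)$ by $(a,b)$ changes the integral by $O(\delta_1\delta_2)$.

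Next, $\frac d{ds}\varphi(u)=\varphi'H_w/\Omega=1+O(\Delta_*)$, whereas $\frac d{ds}\varphi(u^0)=1$. Since $\varphi'$ is close to $n$ on the convex set $B_s$, it follows that $|u-u^0|\lesssim\Delta_*|s|$. By a Cauchy estimate, the integrand of \eqref{eq:melnikov} has $u$-derivative $O(R^{-3}D^{-1})$. So replacing $u$ by $u^0$ changes it by $O(\Delta_*R^{-3})$. Now use \eqref{eq:integrals}.
\end{proof}

At $u_0=0$ we have $R_0\asymp g^2$ and $\delta_1,\delta_2=O(g^{-3})$. Thus $\Delta_*\lesssim g^{-4}+g^{-1}|ab|$ and
\[
\LL=\MM+O(g^{-6}+g^{-4}|ab|).
\]
Together with Lemma \ref{lem:melnikov}(1), this proves statement (3).

\subsection{The exponentially small part}

From now on $|a|,|b|<2|\beta|g^{-2}$. By \eqref{eq:variation}, $|\eta\xi|\lesssim g^{-2}(g^{-2}+d_0^{-1})$. Hence, for all $u_0\in I$,
\begin{equation}\label{eq:Delta}
\Delta_*\lesssim R_0^{-2}=\frac1{gd_0}.
\end{equation}
The function $\varphi$ maps $I$ diffeomorphically onto a segment $i[-T,T]$, with $T=ng^3/3+O(\log g)$. Write $\varphi(u_0)=i\tau$. By \eqref{eq:dL} and \eqref{eq:jump}, $\LL_{u_0}=-(\varphi'(u_0)+O(\Delta_*))\LL_\theta$. That is,
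\begin{equation}\label{eq:transport}
\LL_\tau=-i(1+\mu)\LL_\theta,\qquad\mu=O(\Delta_*),
\end{equation}
where $\mu$ is holomorphic and periodic in $\theta$.

\begin{lemma}\label{lem:transport}
Let $F(\tau,\theta)$ be bounded and $C^1$ on $[-T,T]\times\{|\Im\theta|<1\}$, and suppose that $F_\tau=-i(1+\mu)F_\theta$. Assume that $F$ and $\mu$ are holomorphic and $2\pi$-periodic in $\theta$, that $|F(\pm T,\theta)|\le F_*$ and $|\mu|\le\chi(\tau)$, and that $\gamma=\sup\chi+\int\chi$ is small. Then, for $|\Im\theta|\le1/4$,
\[
F(0,\theta)=F^{[0]}(0)+e^{-T}\Big(F^{[1]}(T)e^{i\theta}+F^{[-1]}(-T)e^{-i\theta}+O\big((\gamma+e^{-T})F_*\big)\Big).
\]
\end{lemma}

\begin{proof}
The number $W=\sup_{k,\tau}|k|\,e^{|k|/2-|\tau|}|F^{[k]}(\tau)|$ is finite. Since $|\mu^{[l]}|\le\chi e^{-|l|}$,
\[
\Big|\frac d{d\tau}F^{[k]}-kF^{[k]}\Big|=\Big|\sum_l\mu^{[k-l]}\,lF^{[l]}\Big|\lesssim\chi(\tau)\,We^{|\tau|-|k|/2}.
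\]
For $k\geq1$ we integrate from $T$ and use $|\tau'|\le|\tau|+\tau'-\tau$ for $\tau'\geq\tau$. This gives
\begin{equation}\label{eq:modes}
\big|F^{[k]}(\tau)-e^{k(\tau-T)}F^{[k]}(T)\big|\lesssim We^{|\tau|-k/2}\int_\tau^Te^{-(k-1)(\tau'-\tau)}\chi(\tau')\,d\tau'\lesssim\frac{\gamma W}k\,e^{|\tau|-k/2}.
\end{equation}
For $k\le-1$ we integrate from $-T$ and get the symmetric bound. Since $|F^{[k]}(\pm T)|\le F_*e^{-|k|}$, these bounds give $W\lesssim F_*e^{-T}+\gamma W$. So $W\lesssim F_*e^{-T}$. Insert this in \eqref{eq:modes} at $\tau=0$ and sum over $k\neq0$.
\end{proof}

We apply the lemma to $\LL$. By \eqref{eq:Delta} and \eqref{eq:transport}, $\gamma=O(g^{-1}\log g)$. At the ends of $I$ we have $R_0\asymp g^{1/2}$, so Lemma \ref{lem:approx} gives $\LL=\MM+O(g^{-5/2})$ and $F_*=O(g^{-3/2})$. Therefore, at $u_0=0$,
\[
\LL=\LL^{[0]}+e^{-T}\Big(\MM^{[1]}\big|_{\tau=T}\,e^{i\theta}+\MM^{[-1]}\big|_{\tau=-T}\,e^{-i\theta}+O(g^{-5/2}\log g)\Big).
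\]
By Lemma \ref{lem:melnikov}(2), this is statement (4), with $\delta=-\frac94\nu Jg^{-2}e^{-T}$. Theorem \ref{thm:action} is proved. \qed

\section{Proof of Theorem \ref{thm:excursions}: a boundary value problem at infinity}\label{sec:proofexcursions}

In this section constants may depend on $g$, but not on $y_0$ or on the symbol.

\subsection{The radial velocity as independent variable}

Put
\[
\kappa=\tfrac12y^2-h=\rho-\tfrac12G^2\rho^2,\qquad\rho=1/r .
\]
This relation and $K(\La)=-h+\rho^3V$ determine $\rho$ and $\La$ near zero. They are holomorphic functions of small $(\kappa,h)$ and of $|\Im\hat\la|<11$, $|\hat\eta|,|\hat\xi|<c_0/2$, with $\rho=\kappa+O(\kappa^2)$. Let $n(h)=K'(K^{-1}(-h))$, so that $n(0)=n$. Hamilton's equations for \eqref{eq:H} give $\dot G=O(\rho^3)$ and
\begin{gather*}
\dot y=-\rho^2+G^2\rho^3+O(\rho^4)=-\kappa^2\big(1+O(\kappa^2)\big),\qquad\dot h=yU_r+G\dot G\rho^2,\\
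\tfrac d{dt}\hat\la=n(h)+O(\kappa^2),\qquad\tfrac d{dt}(\hat\eta,\hat\xi)=O(\kappa^2).
\end{gather*}
Hence, with holomorphic right-hand sides,
\begin{equation}\label{eq:ytime}
\frac{d\hat\la}{dy}=-\frac{n(h)}{\kappa^2}+O(1),\qquad\frac{d(\hat\eta,\hat\xi)}{dy}=O(1),\qquad\frac{dh}{dy}=O\big(|y||\kappa|^2+|\kappa|^3\big).
\end{equation}

We compare with the solution of constant energy $h=E$. Put
\[
\kappa_E=\tfrac12y^2-E,\qquad\la_E(y)=n(E)\int_y^{y_0}\kappa_E^{-2}.
\]
For $E$ small and near the negative axis, $\mathcal T(E):=2\la_E(0)$ equals $2\pi n(E)(-2E)^{-3/2}$ plus a function holomorphic at $0$. So for large $N$ there is a real $E_N<0$, with $|E_N|\asymp N^{-2/3}$, such that $\mathcal T(E_N)=2\pi N$. Moreover $\mathcal T$ maps a neighborhood $\mathcal D_N$ of $E_N$ conformally onto the disc $|\mathcal T-2\pi N|<10$. On $\mathcal D_N$, as $N\to\infty$,
\[
|E-E_N|\le\frac{10+o(1)}{\mathcal T'(E_N)},\qquad\kappa_E=(1+o(1))\kappa_{E_N},\qquad|\pa_E\la_E(y)|\le\big(\tfrac12+o(1)\big)\mathcal T'(E_N).
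\]
Hence $|\Im\la_E|<6$ on $[0,y_0]$.

Let $E_0\le y_0^2/8$. We call $E$ \emph{admissible} if $E\in[0,E_0]$, or if $E\in\mathcal D_N$ with $N\geq N_0$. Put $y_E=\sqrt{2E}$ in the first case and $y_E=0$ in the second. In both cases
\begin{equation}\label{eq:kappa}
\int_{y_E}^y\big(y|\kappa_E|^2+|\kappa_E|^3\big)\,dy\lesssim|\kappa_E(y)|^3,\qquad y_E<y\le y_0 .
\end{equation}
In the first case this follows from $y\,dy=d\kappa_E$, and in the second from $|\kappa_E|\asymp y^2+|E|$.

\subsection{Half-excursions}

We allow complex data $|\phi^\pm|<4$ and $|z|,|z'|<c_0/4$. The real data are those with $\phi^\pm\in\RR$ and $z'=\bar z$. For admissible $E$ we look for a solution on $(y_E,y_0]$ of the form
\[
\hat\la=\phi^++\la_E+\psi_1,\qquad(\hat\eta,\hat\xi)=-(z,z')+\psi_2,\qquad h=E+\kappa_E^3\psi_3,
\]
with $\psi_1(y_0)=0$, and with $\psi_2\to0$ and $h\to E$ as $y\to y_E$. We work in the ball of continuous functions given by
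\[
\sup|\psi_1|<1,\qquad\sup|\psi_2|<c_0/4,\qquad\sup|\psi_3|<y_0^{-1/2}.
\]
In this ball $\kappa=\kappa_E(1-\kappa_E^2\psi_3)$, so the first equation in \eqref{eq:ytime} becomes $\psi_1'=O(1+|\psi_3|)$.

Integrate this equation from $y_0$, and the other two from $y_E$. By \eqref{eq:kappa}, we get a holomorphic map of the ball whose three components are $O(y_0^{1/2})$, $O(y_0)$ and $O(1)$. For $y_0$ small, Lemma \ref{lem:fixed} gives a unique solution. It is holomorphic in the data and in $E\in\mathcal D_N$, and it is real when they are real. In the same way we solve on $[-y_0,-y_E)$, with $\hat\la=\phi^--\la_E(-y)+\psi_1^-$ and $\psi_1^-(-y_0)=0$.

For $E\in[0,E_0]$, let $\Phi_E^\pm$ be the points of these solutions at $y=\pm y_0$. As $y\to\pm y_E$ we have $\kappa\to0^+$, so $r\to\infty$, and this takes infinite time.

A real half of Theorem \ref{thm:action} has $r\to\infty$ and $h=O(r^{-3})$. So for $E=0$ its function $\psi_3$ is bounded independently of $y_0$, and then \eqref{eq:ytime} gives $\psi_1,\psi_2=O(y_0)$. It therefore lies in the ball and is the solution just found. This proves (2).

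\subsection{Joining the halves and passing to the limit}

For $E\in\mathcal D_N$, the two solutions have the same $h,\hat\eta,\hat\xi$ at $y=0$. They form one excursion, with the increase of $\hat\la$ required in (1), exactly when
\[
\mathcal T(E)-2\pi N=\phi^--\phi^++\psi_1^-(0)-\psi_1(0).
\]
The right-hand side has modulus less than $9$. By Rouch\'e's theorem there is a unique solution $E\in\mathcal D_N$. It is holomorphic in the data and real for real data. Let $\Phi_N^\pm$ be the end points of this excursion. At its apocenter $\kappa=-E\asymp N^{-2/3}$. This proves (1).

Finally, fix complex data and let $\omega\to0$ or $\omega\to\infty$, so that $E\to0$. The functions $\psi_1$, $\psi_2$, $h$ are uniformly Lipschitz, and $\la_E\to\la_0$ locally uniformly on $(0,y_0]$. By the Arzel\`a--Ascoli theorem, every sequence of our solutions has a convergent subsequence. Its limit solves the problem with $E=0$ and lies in the ball of radius $1/4$. By uniqueness, $\Phi^+_\omega\to\Phi_0^+$ pointwise, and likewise $\Phi_\omega^-\to\Phi_0^-$.

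In the coordinates $(\hat\la,h,\hat\eta,\hat\xi)$ these maps are holomorphic and uniformly bounded. By Vitali's theorem they converge, with their derivatives, on compact sets. This proves (3). \qed

\appendix

\section{The Melnikov potential}\label{app}

\begin{lemma}\label{lem:melnikov}
The potential \eqref{eq:melnikov} has the following properties.
\begin{enumerate}
\item At $u_0=0$, for $|a|,|b|<c$,
\[
\MM^{[0]}=\eps\Big(\frac23+ab-\frac{a^2b^2}4-\frac{5\beta}{4g^2}(a+b)+O\big(g^{-4}+g^{-2}(|a|^2+|b|^2)\big)\Big).
\]
\item There is a constant $J>0$ such that, uniformly for $|a|,|b|<2|\beta|g^{-2}$,
\[
\MM^{[1]}\big|_{\tau=T}=-\tfrac94\nu Jg^{-2}\big(a_1+o(1)\big),\qquad\MM^{[-1]}\big|_{\tau=-T}=-\tfrac94\nu Jg^{-2}\big(b_1+o(1)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The path is real. Along it $1/r_0=(1+\cos f_0)/g^2$ and $r_0^{-3}du=g^{-3}(1+\cos f_0)\,df_0$. Insert $V^{[0]}$ from Lemma \ref{lem:potential} and use
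\[
\int_{-\pi}^\pi(1+\cos f)\,df=\int_{-\pi}^\pi(1+\cos f)^2e^{\pm if}df=2\pi,\qquad\int_{-\pi}^\pi(1+\cos f)e^{\pm2if}df=0 .
\]

(2) The second formula follows from the first by conjugation, so let $u_0=u_*-id_*$. On the path $u^0$ we have $e^{if_0}=O(1)$ and $r_0^{-2}=O(g^{-1})$. Also $e^{-if_0}=2g^2/r_0-2-e^{if_0}$. So Lemma \ref{lem:potential} gives
\[
V^{[1]}=\frac\nu{r_0}\Big(\frac{3\beta}{16}-\frac94g^2a\Big)+O(g^{-1})=-\frac{9\nu a_1}{4r_0}+O(g^{-1}).
\]
Since $s=\varphi(u^0)-\varphi(u_0)$, it follows from \eqref{eq:integrals} that
\[
\MM^{[1]}=-\tfrac94\nu a_1\int r_0^{-4}e^{i(\varphi(u)-\varphi(u_0))}\,du+O(g^{-5/2}).
\]
For fixed $g$, the points $u^0(s)$ and $u_0+s/n$ of $B_s$ are a bounded distance apart, and the integrand tends to zero between them as $s\to\pm\infty$. So we may integrate along the line $u=u_0+t$, $t\in\RR$.

By \eqref{eq:parabola}, as $g\to\infty$ with $t$ bounded, $r_0^2/g\to2(d_*+it)$. Therefore
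\[
e^{-i(f_0(u)-f_0(u_0))}\to(1+it/d_*)^{-1/2}.
\]
By \eqref{eq:sizes}, the integrand multiplied by $g^2$ is $O((d_*+|t|)^{-2})$. Dominated convergence and the Laplace inversion formula give
\[
g^2\int r_0^{-4}e^{i(\varphi(u)-\varphi(u_0))}\,du\ \longrightarrow\ \frac{d_*^{1/2}}4\int_\RR\frac{e^{int}\,dt}{(d_*+it)^{5/2}}=\frac{\pi d_*^{1/2}n^{3/2}e^{-nd_*}}{2\,\Gamma(5/2)}=:J>0 .\qedhere
\]
\end{proof}

\end{document}
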